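\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[An extremal proof of the polynomial gap]
{An extremal proof of the polynomial gap for Kreiss bounded semigroups and operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold proved that a Kreiss bounded $C_0$-semigroup on a Hilbert space, or a positive one on $L^p$ with $1<p<\infty$, grows at most like $t^{1-\eps}$ for an explicit $\eps>0$. We give a short proof, with a larger $\eps$, in which the resolvent is estimated at a single scale chosen by maximization. It needs no iteration over scales, no preliminary linear estimate for orbits and no positive convolution theorem. The same argument covers discrete time and makes the exponent explicit for individually eventually positive semigroups. A similar maximization in the unit disc proves Arnold's theorem on UMD spaces without Fourier multipliers and extends it to superreflexive spaces.
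\end{abstract}
\maketitle

\section{Introduction}

The Kreiss condition bounds only the first power of the resolvent, and it allows a semigroup, or the powers of an operator, to be unbounded. Arnold \cite{Arnold} showed that in the Hilbertian and positive $L^p$ settings it still keeps the growth below linear by a power. This paper gives a simpler proof of that result and of the three other main theorems of \cite{Arnold}.

\subsection*{Background and motivation}

For Kreiss bounded semigroups on Hilbert spaces, Eisner and Zwart \cite{EZ} proved that $\norm{T_t}=O(t)$ and that no exponent smaller than $1$ works for the whole class. Logarithmic gains followed, for Hilbert space operators in \cite{BM,CCEL}, for Hilbert space semigroups in \cite{Arnold22}, for positive semigroups on $L^p$ in \cite{AC}, and for operators on UMD spaces in \cite{Cuny}.

The polynomial gain of \cite{Arnold} is obtained in three steps. Adjacent pieces of an orbit are first compared, by testing a triangular operator on a reweighted orbit. The comparison is then iterated over all dyadic scales. Finally, a linear estimate for the whole orbit controls the last scale. In continuous time this estimate is quoted from \cite{Arnold22,AC}. The positive case also relies on the convolution theorem of Weis \cite{Weis}.

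The closest work to ours is that of Coine, Laforge and Ricard \cite[Section 3]{CLR}, whose shorter proofs extend to noncommutative $L^p$-spaces. They dispense with the reweighting and, in the positive case, measure a piece of orbit by the norm of its sum. They keep the iteration, the estimate for the whole orbit and, for positive semigroups, a convolution theorem. For Hilbert space operators, a compact form of the iteration also appears in the work of Majdak and Suciu \cite[proof of Theorem 1.1]{MS}.

We use one scale only. Let $a_m$ be the size of the orbit on the window $[t-m,t]$, and choose $m$ so that $m^{-\eps}a_m$ is maximal. The orbit is then small on the preceding window, and one application of the resolvent bound gives $a_m\le\theta a_m+Cm$ with $\theta<1$. Hence
\[
a_1\le m^{-\eps}a_m\lesssim m^{1-\eps}\lesssim t^{1-\eps}.
\]
On $L^p$ this argument involves a single positive orbit, which is why it extends to individually eventually positive semigroups. On uniformly convex spaces we maximize over the points of the unit disc instead. This replaces the multiplier theorem, the Fourier decompositions and the estimate from \cite{Cuny} that are used in \cite{Arnold} for UMD spaces.

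Several ideas are borrowed. The comparison of adjacent windows is Arnold's. The functional used in the positive case, and the plan of estimating $\int_{t-1}^tT_s\,ds$ before $T_t$, are those of \cite{CLR}. Helffer and Sj\"ostrand \cite{HS} apply Plancherel's theorem to a cut-off orbit, as we do. Lemma \ref{lemLocal} is a local form of the duality argument of Weis \cite{Weis} and Vogt \cite{Vogt}, and Lemma \ref{lemBaire} is a simple form of the domination principle of \cite{ArnoldStab}. Both are proved below. Working at a maximum point of a weighted quantity is a classical device, familiar from Landau's proof of Bloch's theorem.

\subsection*{Notation and main results}

Banach spaces are complex and nonzero, and $\Omega$ is an arbitrary measure space. For $1<p<\infty$, let $p'=p/(p-1)$ and $q=\min\{p,p'\}$. We write $R(\lambda,B)=(\lambda I-B)^{-1}$. For a $C_0$-semigroup $(T_t)_{t\ge0}$ with generator $-A$, the Kreiss and Abel constants are
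\[
C_K(T)=\sup_{r>0,\ \beta\in\R}r\norm{R(r+i\beta,-A)},
\qquad
C_A(T)=\sup_{r>0}r\norm{R(r,-A)}.
\]
For a bounded operator $T$, after the substitution $z=1/\lambda$ in the usual definitions, they are
\[
C_K(T)=\sup_{|z|<1}(1-|z|)\norm{(I-zT)^{-1}},
\qquad
C_A(T)=\sup_{0<\rho<1}(1-\rho)\norm{(I-\rho T)^{-1}}.
\]
\emph{Kreiss boundedness} means that these inverses exist and $C_K(T)<\infty$. In that case $1\le C_A(T)\le C_K(T)$. A semigroup on $L^p(\Omega)$ is \emph{individually eventually positive} if each $x\ge0$ satisfies $T_tx\ge0$ for all $t$ beyond some time depending on $x$.

For $K\ge1$, put
\[
\kappa_p(K)=\frac1p\log_2\bigl(1+(4K)^{-p}\bigr)\in(0,1).
\]
The exponent in \cite{Arnold} is $\eps_p(K)=\frac1p\log_2(1+(2eK)^{-p})$. Since $4<2e$, we have $\eps_p(K)<\kappa_p(K)$. Each theorem below therefore contains the theorem of \cite{Arnold} with the same number.

\begin{thm}\label{thmCont}
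Let $(T_t)_{t\ge0}$ be a Kreiss bounded $C_0$-semigroup on $X$. Suppose that either
\begin{enumerate}[(i)]
\item $X$ is a Hilbert space and $0<\eps<\kappa_2(C_K(T))$, or
\item $X=L^p(\Omega)$ with $1<p<\infty$, the semigroup is positive, and $0<\eps<\kappa_q(C_A(T))$.
\end{enumerate}
Then $\norm{T_t}\le C(1+t)^{1-\eps}$ for some $C>0$ and all $t\ge0$.
\end{thm}

For the next result, the proof in \cite{Arnold} gives no control of the exponent.

\begin{thm}\label{thmInd}
The conclusion of Theorem \ref{thmCont} holds for every individually eventually positive Kreiss bounded $C_0$-semigroup on $L^p(\Omega)$, $1<p<\infty$, and every $0<\eps<\kappa_p(C_A(T))$.
\end{thm}

In discrete time we obtain the same exponents as in Theorem \ref{thmCont}.

\begin{thm}\label{thmDisc}
Let $T$ be a Kreiss bounded operator on $X$. Suppose that either
\begin{enumerate}[(i)]
\item $X$ is a Hilbert space and $0<\eps<\kappa_2(C_K(T))$, or
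\item $X=L^p(\Omega)$ with $1<p<\infty$, $T$ is positive, and $0<\eps<\kappa_q(C_A(T))$.
\end{enumerate}
Then $\norm{T^N}\le C(N+1)^{1-\eps}$ for some $C>0$ and all $N\ge0$.
\end{thm}

Recall that $X$ is \emph{uniformly convex} if, for every $0<\eta\le2$,
\[
\delta_X(\eta):=\inf\bigl\{1-\tfrac12\norm{a+b}:\ \norm a\le1,\ \norm b\le1,\ \norm{a-b}\ge\eta\bigr\}>0.
\]

\begin{thm}\label{thmUC}
Let $T$ be a Kreiss bounded operator on a uniformly convex space $X$, let $K\ge C_K(T)$, and put $\eps=\delta_X\bigl((12K)^{-2}\bigr)$. Then
\[
\norm{T^N}\le12eK(N+1)^{1-\eps},\qquad N\ge0.
\]
If $X$ is only superreflexive, in particular if it is UMD, then $\norm{T^N}\le C(N+1)^{1-\eps}$ for some $C,\eps>0$ depending only on $C_K(T)$ and $X$.
\end{thm}

\subsection*{Organization of the paper}

Section \ref{secPrelim} expresses the resolvent bound as an inequality along one orbit. Section \ref{secCont} selects the extremal window and proves Theorem \ref{thmCont}. Theorems \ref{thmDisc} and \ref{thmInd} follow in Sections \ref{secDisc} and \ref{secInd}. Section \ref{secUC}, which can be read independently, proves Theorem \ref{thmUC}.

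\section{Preliminaries}\label{secPrelim}

\subsection{Continuous time}

Let $(T_t)_{t\ge0}$ be Kreiss bounded on $X$, and set $M=\sup_{0\le s\le2}\norm{T_s}$. We quote two standard facts, which serve only to justify the formula
\begin{equation}\label{eqLaplace}
R(\lambda,-A)x=\int_0^\infty e^{-\lambda s}T_sx\,ds,\qquad \operatorname{Re}\lambda>0.
\end{equation}
On a Hilbert space, the Gearhart--Pr\"uss theorem \cite[Theorem 5.2.1]{ABHN} gives $\norm{T_s}=O(e^{\omega s})$ whenever the resolvent exists and is bounded on $\{\operatorname{Re}\lambda>\omega\}$. Here this applies to every $\omega>0$, so \eqref{eqLaplace} converges absolutely. For a positive, or individually eventually positive, semigroup on a Banach lattice, the Laplace integral converges as an improper integral to the resolvent whenever $\operatorname{Re}\lambda$ exceeds the spectral bound; see \cite[Theorem 5.3.1]{ABHN} and \cite[Proposition 7.1]{DGK}.

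Fix $t\ge2$ and $x\in X$. We define the size $\nu(f)$ of a bounded measurable function $f\ge0$ on $[0,t]$ in two settings.
\begin{itemize}
\item[(H)] $X$ is a Hilbert space. Put $p=2$, $K=C_K(T)$ and
\[
\nu(f)=\Bigl(\int_0^tf(s)^2\norm{T_sx}^2\,ds\Bigr)^{1/2}.
\]
\item[(P)] $X=L^p(\Omega)$, the semigroup is positive or individually eventually positive, and $T_sx\ge0$ for all $s\ge0$. Put $K=C_A(T)$ and
\[
\nu(f)=\norm{\int_0^tf(s)T_sx\,ds}_p.
\]
\end{itemize}
Functions with a larger domain are restricted to $[0,t]$. In both settings $\nu$ is monotone, positively homogeneous and subadditive. Since $a^p+b^p\le(a+b)^p$ for $a,b\ge0$, it also satisfies
\begin{equation}\label{eqSuper}
\nu(f_1)^p+\nu(f_2)^p\le\nu(f_1+f_2)^p.
\end{equation}

\begin{prop}\label{propCont}
Assume {\rm(H)} or {\rm(P)}. Let $r>0$, and let $\varphi$ be a Lipschitz function on $[0,t]$ with $\varphi(0)=0$ and $f:=\varphi'+r\varphi\ge0$. Then $r\,\nu(\varphi)\le K\nu(f)$.
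\end{prop}

\begin{proof}
We have $\varphi(s)=\int_0^se^{-r(s-\sigma)}f(\sigma)\,d\sigma$. Extend $f$ by zero, and extend $\varphi$ to $[0,\infty)$ by this formula. In setting (H), Fubini's theorem and \eqref{eqLaplace} give
\[
\int_0^\infty e^{-i\beta s}\varphi(s)T_sx\,ds
=R(r+i\beta,-A)\int_0^te^{-i\beta\sigma}f(\sigma)T_\sigma x\,d\sigma,
\qquad\beta\in\R,
\]
and the claim follows from Plancherel's theorem. In setting (P), \eqref{eqLaplace} gives
$\int_\sigma^te^{-r(s-\sigma)}T_sx\,ds\le R(r,-A)T_\sigma x$ for $0\le\sigma\le t$. Integrating against $f(\sigma)\,d\sigma$, we get
\[
0\le\int_0^t\varphi(s)T_sx\,ds\le R(r,-A)\int_0^tf(\sigma)T_\sigma x\,d\sigma,
\]
and we take norms.
\end{proof}

In setting (P), the next lemma lets us recover $T_tx$ from an integral over a unit interval. An orbit in $L^p(\Omega)$ is separable, hence carried by a $\sigma$-finite set. We may therefore take $(T_sx)(\omega)$ jointly measurable and compute integrals in $s$ pointwise.

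\begin{lemma}\label{lemLocal}
Assume {\rm(P)} and put $g=\bigl(\int_0^2(T_sx)^p\,ds\bigr)^{1/p}$, so that $\norm g_p\le2M\norm x_p$. Suppose that $y\in L^p(\Omega)$ satisfies $T_\sigma v\le T_\sigma y$ whenever $0\le v\le g$ and $t-2\le\sigma\le t-1$. Then
\[
\norm{T_tx}_p\le M\norm{\int_{t-2}^{t-1}T_\sigma y\,d\sigma}_p.
\]
\end{lemma}

\begin{proof}
Let $\sigma\in[t-2,t-1]$, and let $h\ge0$ lie in the unit ball of $L^{p'}(t-1,t)$. By H\"older's inequality, $v=\int_{t-1}^th(s)T_{s-\sigma}x\,ds$ lies between $0$ and $g$. Thus
$\int_{t-1}^th(s)T_sx\,ds=T_\sigma v\le T_\sigma y$. The supremum over a countable dense set of such $h$ gives
\[
\Bigl(\int_{t-1}^t(T_sx)^p\,ds\Bigr)^{1/p}\le T_\sigma y.
\]
Now integrate in $\sigma$, take norms, and use $\norm{T_tx}_p\le M\norm{T_sx}_p$ for $s\in[t-1,t]$.
\end{proof}

\subsection{Discrete time}

Let $T$ be a Kreiss bounded operator, and fix $N\ge0$ and a vector $x$. For $f\ge0$ on $\{0,\dots,N\}$, define
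\[
\nu(f)=\Bigl(\sum_{k=0}^Nf_k^2\norm{T^kx}^2\Bigr)^{1/2}
\qquad\text{or}\qquad
\nu(f)=\Bigl\Vert\sum_{k=0}^Nf_kT^kx\Bigr\Vert_p.
\]
The first formula is used on a Hilbert space, with $p=2$ and $K=C_K(T)$. The second is used on $L^p(\Omega)$, with $T\ge0$, $x\ge0$ and $K=C_A(T)$. The properties of $\nu$ listed above, including \eqref{eqSuper}, still hold.

\begin{prop}\label{propDisc}
Let $0<\rho<1$, $f\ge0$ and $\varphi_k=\sum_{j=0}^k\rho^{k-j}f_j$. Then $(1-\rho)\nu(\varphi)\le K\nu(f)$.
\end{prop}

\begin{proof}
Extend $f$ by zero. As the spectral radius of $T$ is at most $1$,
\[
\sum_{k=0}^\infty\gamma^k\varphi_kT^kx=(I-\rho\gamma T)^{-1}\sum_{k=0}^N\gamma^kf_kT^kx,
\qquad|\gamma|=1.
\]
Apply Parseval's identity in the Hilbertian case, and take $\gamma=1$ in the positive case.
\end{proof}

\section{The continuous-time extremal argument}\label{secCont}

For $\eps>0$, the condition $\eps<\kappa_p(K)$ says exactly that
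\begin{equation}\label{eqTheta}
\theta:=4K(2^{p\eps}-1)^{1/p}<1.
\end{equation}
Arnold's exponent $\eps=\eps_p(K)$ corresponds to $\theta=2/e$.

\begin{lemma}\label{lemMain}
Assume {\rm(H)} or {\rm(P)}, and let $0<\eps<\kappa_p(K)$. With $C_0=3K/(1-\theta)$,
\[
\nu(\one_{[t-1,t]})\le C_0(1+t)^{1-\eps}\,\nu(\one_{[0,1]}).
\]
\end{lemma}

\begin{proof}
Let $\chi(s)=\min\{s,1\}$ on $[0,t]$, and put $a_m=\nu(\chi\one_{(t-m,t]})$ for $m=1,2,\dots$. This sequence is constant for $m\ge t$, so $m^{-\eps}a_m$ attains its maximum at some $m\le1+t$. Fix this $m$ and let $J=(t-2m,t-m]$, which may extend to the left of $0$. By \eqref{eqSuper} and $a_{2m}\le2^\eps a_m$,
\begin{equation}\label{eqSmall}
4K\nu(\chi\one_J)\le4K(a_{2m}^p-a_m^p)^{1/p}\le\theta a_m.
\end{equation}

Let $r=(\log2)/m$, and let $\psi$ be the solution of $\psi'+r\psi=r\one_J$ on $\R$ that vanishes to the left of $J$. Since $e^{-rm}=1/2$, it increases from $0$ to $1/2$ on $J$ and decreases from $1/2$ to $1/4$ on $[t-m,t]$. The function $\varphi=\chi\psi$ vanishes at $0$ and satisfies
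\[
\varphi'+r\varphi=r\chi\one_J+\psi\one_{[0,1]}\qquad\text{a.e. on }[0,t].
\]
Proposition \ref{propCont} and \eqref{eqSmall} give
\[
a_m\le4\nu(\varphi)\le4K\nu(\chi\one_J)+\frac{2K}r\,\nu(\one_{[0,1]})
\le\theta a_m+3Km\,\nu(\one_{[0,1]}).
\]
Thus $a_m\le C_0m\,\nu(\one_{[0,1]})$. Using maximality again, we conclude that
\[
\nu(\one_{[t-1,t]})=a_1\le m^{-\eps}a_m\le C_0(1+t)^{1-\eps}\,\nu(\one_{[0,1]}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCont}]
By local boundedness we may assume that $t\ge3$. In both settings, $\nu(\one_{[0,1]})\le M\norm x$.

(i) Since $\norm{T_tx}\le M\norm{T_sx}$ for $s\in[t-1,t]$, Lemma \ref{lemMain} gives
\[
\norm{T_tx}\le M\nu(\one_{[t-1,t]})\le C_0M^2(1+t)^{1-\eps}\norm x.
\]

(ii) The adjoint is a positive $C_0$-semigroup on $L^{p'}(\Omega)$ with the same norms and the same Kreiss and Abel constants. We may therefore assume that $p=q$. Let $x\ge0$. By positivity, Lemma \ref{lemLocal} applies with $y=g$. Lemma \ref{lemMain}, for the vector $g$ and the time $t-1$, then gives
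\[
\norm{T_tx}_p\le M\norm{\int_{t-2}^{t-1}T_\sigma g\,d\sigma}_p
\le C_0M^2t^{1-\eps}\norm g_p\le2C_0M^3t^{1-\eps}\norm x_p.
\]
For general $x$, use $|T_tx|\le T_t|x|$.
\end{proof}

\section{The discrete extremal argument}\label{secDisc}

In discrete time the smallest window consists of the single vector $T^Nx$, so Lemma \ref{lemLocal} is not needed.

\begin{proof}[Proof of Theorem \ref{thmDisc}]
In case (ii) we may assume as before that $p=q$ and $x\ge0$. Let $\theta$ be given by \eqref{eqTheta}. The sequence $a_m=\nu(\one_{(N-m,N]})$ is constant for $m\ge N+1$, so we can fix $m\le N+1$ maximizing $m^{-\eps}a_m$. Let $J=(N-2m,N-m]\cap\Z$. As in \eqref{eqSmall}, $4K\nu(\one_J)\le\theta a_m$. Put
\[
\rho=2^{-1/m},\qquad \varphi_k=(1-\rho)\sum_{j\in J,\ j\le k}\rho^{k-j},\qquad k\in\Z.
\]
Then $0\le\varphi\le1/2$, and $\varphi\ge1/4$ on $(N-m,N]$. On $\{0,\dots,N\}$, $\varphi$ is the sequence that Proposition \ref{propDisc} associates with
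$f=(1-\rho)\one_J+\rho\varphi_{-1}\one_{\{0\}}$.
Since $m(1-\rho)\ge1-\rho^m=1/2$, we obtain
\[
a_m\le4\nu(\varphi)\le4K\nu(\one_J)+\frac{2K}{1-\rho}\norm x\le\theta a_m+4Km\norm x.
\]
Therefore
\[
\norm{T^Nx}=a_1\le m^{-\eps}a_m\le\frac{4K}{1-\theta}(N+1)^{1-\eps}\norm x.\qedhere
\]
\end{proof}

\section{Individually eventually positive semigroups}\label{secInd}

Setting (P) already includes these semigroups. It remains to find a substitute for the choice $y=g$ in Lemma \ref{lemLocal}.

\begin{lemma}\label{lemBaire}
Let $(T_t)_{t\ge0}$ be individually eventually positive on $L^p(\Omega)$, and let $0\le g\in L^p(\Omega)$. There are $y\in L^p(\Omega)$ and $n\ge0$ such that $T_\sigma(y-v)\ge0$ whenever $0\le v\le g$ and $\sigma\ge n$.
\end{lemma}

\begin{proof}
The closed sets
\[
G_n=\{k\in L^\infty(\Omega;\R):\ T_\sigma(kg)\ge0\text{ for all }\sigma\ge n\},\qquad n=0,1,\dots,
\]
cover the positive cone of $L^\infty(\Omega;\R)$, which has nonempty interior. By Baire's theorem some $G_n$ contains a closed ball, say with centre $k$ and radius $\delta>0$. If $0\le v\le g$, then $k-\delta v/g\in G_n$, where $0/0=0$. Take $y=kg/\delta$.
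\end{proof}

\begin{proof}[Proof of Theorem \ref{thmInd}]
By linearity and the uniform boundedness principle, it suffices to show that $\norm{T_tx}_p=O(t^{1-\eps})$ for each $x\ge0$. Replacing $x$ by a later point of its orbit, we may assume that the whole orbit is positive. Take $g$ as in Lemma \ref{lemLocal}, and then $y$ and $n$ as in Lemma \ref{lemBaire}. The case $v=0$ shows that $T_ny$ has a positive orbit. For $t\ge n+3$, apply Lemma \ref{lemLocal}, and then Lemma \ref{lemMain} for the vector $T_ny$ and the time $t-n-1$. This gives
\[
\norm{T_tx}_p\le M\norm{\int_{t-2}^{t-1}T_\sigma y\,d\sigma}_p\le C_0M^2t^{1-\eps}\norm{T_ny}_p.\qedhere
\]
\end{proof}

\section{Kreiss bounded operators on uniformly convex spaces}\label{secUC}

We replace the windows by a harmonic function $U$ on the unit disc whose value at $0$ is a multiple of $T^Nx$. The Kreiss condition bounds $U$ in terms of one of its derivatives. At a maximum point of $(1-|z|)^\eps\norm{U(z)}$, uniform convexity makes that derivative small.

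\begin{proof}[Proof of Theorem \ref{thmUC}]
Put $\eta=(12K)^{-2}$, so that $0<\eps=\delta_X(\eta)\le1$. Let $N\ge1$ and $\norm x=1$, with $T^Nx\ne0$. Set $S=\frac N{N+1}T$ and $R_z=(I-zS)^{-1}$. Then $R_z$ is holomorphic near the closed unit disc, and
\begin{equation}\label{eqRz}
\norm{R_z}\le K\min\Bigl\{N+1,\frac1{1-|z|}\Bigr\},\qquad|z|<1.
\end{equation}
Cauchy's estimate on $|z|=1/2$ gives $\norm S\le4K$. Define
\[
P(w)=\sum_{j=0}^Nw^jS^{N-j}x,\qquad U(z)=P(\bar z)+zR_zS^{N+1}x.
\]
Since $U(0)=S^Nx\ne0$, the function $(1-|z|)^\eps\norm{U(z)}$ attains a positive maximum at a point of the open disc. Fix such a point $z$, and write $d=1-|z|$ and $u=U(z)$.

We first use the resolvent at $z$. The identity $(S-w)P(w)=S^{N+1}x-w^{N+1}x$ and its derivative, both taken at $w=\bar z$, give
\[
(I-zS)u=(1-|z|^2)P(\bar z)+z\bar z^{N+1}x,
\qquad
P(\bar z)=(S-\bar z)P'(\bar z)+(N+1)\bar z^Nx.
\]
Consequently,
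\[
u=(1-|z|^2)R_z(S-\bar z)P'(\bar z)+\bar z^N\bigl((N+1)(1-|z|^2)+|z|^2\bigr)R_zx.
\]
By \eqref{eqRz}, the operator $R_z(S-\bar z)=(1-|z|^2)SR_z-\bar zI$ has norm at most $8K^2+1\le9K^2$, and
\begin{equation}\label{eqAbsorb}
\norm u\le18K^2d\norm{P'(\bar z)}+3K(N+1)|z|^N.
\end{equation}

We next use maximality. The function $F(\tau)=U(z+\frac d2e^{i\tau})$ satisfies $\norm{F(\tau)}\le2^\eps\norm u$. Expanding in Taylor series, we see that the mean of $F$ over $[0,2\pi]$ is $u$ and that the mean of $e^{i\tau}F(\tau)$ is $\frac d2P'(\bar z)$. Let $v$ be the mean of either $F(\tau)\cos\tau$ or $F(\tau)\sin\tau$. The weights $1\pm\cos\tau$ and $1\pm\sin\tau$ are nonnegative with mean $1$, so the two vectors
\[
\frac{u+v}{2^\eps\norm u}\qquad\text{and}\qquad\frac{u-v}{2^\eps\norm u}
\]
lie in the unit ball. Their midpoint has norm $2^{-\eps}>1-\eps=1-\delta_X(\eta)$. Their distance is therefore less than $\eta$, and $\norm v\le\eta\norm u$. Adding the two choices of $v$ yields $d\norm{P'(\bar z)}\le4\eta\norm u$.

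The first term on the right of \eqref{eqAbsorb} is thus at most $\norm u/2$, so $\norm u\le6K(N+1)e^{-Nd}$. Since $(Nd)^\eps\le e^{Nd}$,
\[
\norm{T^Nx}\le e\norm{U(0)}\le e\,d^\eps\norm u\le6eK(N+1)N^{-\eps}\le12eK(N+1)^{1-\eps}.
\]
The case $N=0$ is trivial, and the first assertion is proved.

Finally, UMD spaces are superreflexive \cite{Aldous,Maurey}, and every superreflexive space has an equivalent uniformly convex norm $|\cdot|$ over the reals \cite{Enflo}. The equivalent complex norm $\sup_{|\gamma|=1}|\gamma x|$ is again uniformly convex, because the norms $x\mapsto|\gamma x|$ are uniformly equivalent and have the same modulus of convexity. Passing to this norm changes $C_K(T)$ and $\norm{T^N}$ by at most a factor depending only on $X$. The second assertion follows.
\end{proof}

\end{document}
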